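\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\allowdisplaybreaks

\begin{document}

\title{Lambert series and telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amdeberhan, Andrews and Ballantine showed that the Lambert series of the quadratic character modulo $5$ equals a series of Rogers-Ramanujan type. We give a short, self-contained proof, which consists of one polynomial identity and two telescoping sums.
\end{abstract}

\keywords{Lambert series, Rogers-Ramanujan type identities, $q$-difference equations}

\maketitle

\section{Introduction}

The Lambert series
$$\sum_{n\geq1}\frac{a_nq^n}{1-q^n}$$
generates the divisor sums $\sum_{d\mid n}a_d$. For certain sequences $a_n$ it also has an expansion of Rogers-Ramanujan type. Amdeberhan, Andrews and Ballantine \cite[Theorem 4.1]{AAB} found the following companion to an earlier example of modulus $3$:
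$$\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q;q)_n(q;q)_{n-1}}{(q;q)_{2n}}
=\sum_{n\geq1}\frac{(\frac5n)\,q^n}{1-q^n}.$$

Their proof has three stages. First, a Bailey pair is evaluated by means of a third-order recurrence from Zeilberger's algorithm. Next, Bailey's lemma turns the left side into sums over an indefinite quadratic form. Finally, those sums are identified by counting ideals in $\mathbb Q(\sqrt5)$ and factoring the Dedekind zeta function. The later papers \cite{CX,CKS,CT,Fang} concern the double Lambert series of \cite{AAB}, and we know of no other proof of the identity above.

Our proof uses none of these tools. We insert a parameter in the Lambert series and show that the resulting function satisfies a $q$-difference equation of the first order. Iterating that equation produces the left side, one term at a time. Nothing is used beyond polynomial algebra and absolute convergence.

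The technique has a long history. Rogers and Ramanujan \cite{RR} proved their identities through a $q$-difference equation for a well-poised series. Acceleration of series by telescoping goes back to Markov \cite{Markov} and is now part of the Wilf-Zeilberger method; see \cite{HP,Tauraso} for $q$-analogues of Markov's series for $\zeta(3)$. Closest to our argument is the use of summation by parts on partial sums of very-well-poised series by Chu \cite{Chu} and by Chu and Zhang \cite{CZ}. What we add is the observation that the identity above arises in this way when the parameters are fifth roots of unity (Remark \ref{origin}), together with a direct verification.

Section 2 fixes notation, and Section 3 contains the proof. Section 4, which is independent of the rest, gives a quick derivation of a double Lambert series identity from \cite{AAB}.

\section{Background and notation}

Throughout, $q$ is a fixed complex number with $|q|<1$. Empty products equal $1$, and
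$$(a;q)_n:=\prod_{0\leq j<n}(1-aq^j)\qquad(0\leq n\leq\infty).$$
We write
$$P(z):=1+z+z^2+z^3+z^4.$$
The zeros of $P$ lie on the unit circle, so
\begin{equation}\label{Pbound}
(1-|z|)^4\leq|P(z)|\leq(1+|z|)^4\qquad(|z|<1).
\end{equation}

For $n\geq1$, the Kronecker symbol $(\frac5n)$ equals $1,-1,-1,1,0$ according as $n\equiv1,2,3,4,0\pmod5$. Hence, for $|z|<1$,
\begin{equation}\label{chi}
\sum_{n\geq1}\left(\frac5n\right)z^n=\frac{z-z^2-z^3+z^4}{1-z^5}=\frac{z(1-z^2)}{P(z)}.
\end{equation}

\section{The identity of modulus five}

\begin{theorem}[{\cite[Theorem 4.1]{AAB}}]\label{main}
For $|q|<1$,
$$\sum_{n\geq1}\frac{(-1)^{n-1}q^{\binom{n+1}2}(q;q)_n(q;q)_{n-1}}{(q;q)_{2n}}
=\sum_{n\geq1}\frac{(\frac5n)\,q^n}{1-q^n}.$$
\end{theorem}

The proof rests on two lemmas, the first of which is a polynomial identity.

\begin{lemma}\label{poly}
If $h(x,y):=(1+x)(x+y^2)+xy$, then
$$h(x,y)P(xy)-h(x,x^2y)P(y)=(1-x)P(x)\,y^2(1-xy^2).$$
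\end{lemma}

\begin{proof}
In powers of $y$,
\begin{align*}
h(x,y)&=(x+x^2)+xy+(1+x)y^2,\\
h(x,x^2y)&=(x+x^2)+x^3y+(x^4+x^5)y^2.
\end{align*}
The two products therefore have the following coefficients.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
 & h(x,y)P(xy) & h(x,x^2y)P(y)\\ \hline
y^0 & x+x^2 & x+x^2\\
y^1 & x+x^2+x^3 & x+x^2+x^3\\
y^2 & P(x) & xP(x)\\
y^3 & xP(x) & xP(x)\\
y^4 & x^2P(x) & xP(x)\\
y^5 & x^3+x^4+x^5 & x^3+x^4+x^5\\
y^6 & x^4+x^5 & x^4+x^5
\end{array}$$
Subtraction leaves $(1-x)P(x)y^2-x(1-x)P(x)y^4$.
\end{proof}

For $|a|\leq1$ and $m\geq1$, define
$$u_m(a):=a^{2m-1}q^m\,\frac{P(q)P(q^2)\cdots P(q^{m-1})}{P(aq)P(aq^2)\cdots P(aq^m)},
\qquad L(a):=\sum_{m\geq1}(1-aq^{2m})\,u_m(a).$$
By \eqref{Pbound}, we have $|u_m(a)|\leq C|q|^m$ with $C=(-|q|;|q|)_\infty^4/(|q|;|q|)_\infty^4$. Thus $L(a)$ converges absolutely and is bounded for $|a|\leq1$.

At $a=1$ all the factors $P$ but one cancel. By \eqref{chi} and absolute convergence,
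\begin{equation}\label{L1}
L(1)=\sum_{m\geq1}\frac{q^m(1-q^{2m})}{P(q^m)}
=\sum_{m,n\geq1}\left(\frac5n\right)q^{mn}
=\sum_{n\geq1}\frac{(\frac5n)\,q^n}{1-q^n}.
\end{equation}

\begin{lemma}\label{qdiff}
For $|a|\leq1$,
$$(1+aq)(1-a^2q)\,L(a)+aq(1-aq)\,L(aq)=aq.$$
\end{lemma}

\begin{proof}
Put $x=aq$ and
$$v_m:=\left[(1+x)(1+a^2xq^{2m})+axq^m\right]u_m(a).$$
Fix $m\geq1$ and write $y=q^m$. The definition of $u_m$ gives
\begin{equation}\label{ratios}
u_{m+1}(a)=\frac{axP(y)}{P(xy)}\,u_m(a)
\qquad\text{and}\qquad
x\,u_m(aq)=\frac{ay^2P(x)}{P(xy)}\,u_m(a).
\end{equation}
Since $1+a^2xy^2=(1-ax)(1-ay^2)+a(x+y^2)$, we have
$$v_m=(1+x)(1-ax)(1-ay^2)\,u_m(a)+a\,h(x,y)\,u_m(a).$$
By the first relation in \eqref{ratios},
$$v_{m+1}=\left[(1+x)(1+x^3y^2)+x^2y\right]u_{m+1}(a)
=\frac{a\,h(x,x^2y)P(y)}{P(xy)}\,u_m(a).$$
Subtract, and apply Lemma \ref{poly} followed by the second relation in \eqref{ratios}. The result is
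$$v_m-v_{m+1}=(1+x)(1-ax)\cdot(1-ay^2)\,u_m(a)+x(1-x)\cdot(1-xy^2)\,u_m(aq).$$
Now sum over $m\geq1$. The right side becomes $(1+x)(1-ax)L(a)+x(1-x)L(aq)$. Since $v_m\to0$, the left side telescopes to
\[v_1=\left[(1+x)(1+x^3)+x^2\right]\frac{x}{P(x)}=x.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\geq0$, let
$$R_n:=\frac{(-1)^nq^{\binom{n+1}2}(q;q)_n^2}{(q;q)_{2n}}\,L(q^n).$$
For $n\geq1$, Lemma \ref{qdiff} with $a=q^{n-1}$ reads
$$(1+q^n)(1-q^{2n-1})L(q^{n-1})+q^n(1-q^n)L(q^n)=q^n.$$
Multiplying by $(-1)^{n-1}q^{\binom n2}(q;q)_n(q;q)_{n-1}/(q;q)_{2n}$ turns this into
$$R_{n-1}-R_n=\frac{(-1)^{n-1}q^{\binom{n+1}2}(q;q)_n(q;q)_{n-1}}{(q;q)_{2n}}.$$
We have $R_n\to0$, because $L$ is bounded and $(q;q)_n^2/(q;q)_{2n}\to(q;q)_\infty$. Hence the left side of the theorem telescopes to $R_0=L(1)$, which is the right side by \eqref{L1}.
\end{proof}

\begin{remark}
The argument gives a one-parameter extension of the theorem. For $|a|\leq1$, apply Lemma \ref{qdiff} at $aq^{n-1}$ and take
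$$R_n=\frac{(-a)^nq^{\binom{n+1}2}(aq;q)_n^2}{(a^2q;q)_{2n}}\,L(aq^n).$$
The differences $R_{n-1}-R_n$ then sum to
$$\sum_{n\geq1}\frac{(-1)^{n-1}a^nq^{\binom{n+1}2}(aq;q)_n(aq;q)_{n-1}}{(a^2q;q)_{2n}}=L(a).$$
\end{remark}

\begin{remark}\label{origin}
This remark explains the choice of $L(a)$ and is not needed for the proof. The factor $1-q^{2m}$ in \eqref{L1} points to one half of Bailey's very-well-poised ${}_6\psi_6$ series, namely
$$\sum_{m\geq0}(1-aq^{2m})\left(\frac{a^2q}{b_1b_2b_3b_4}\right)^m\prod_{j=1}^4\frac{(b_j;q)_m}{(aq/b_j;q)_m}.$$
When the $b_j$ are the four primitive fifth roots of unity, this sum is $1-a+5aL(a)$. Lemma \ref{qdiff} is thus a contiguous relation of the kind studied in \cite{Chu,CZ}. For general $b_j$, the shift $a\mapsto aq$ brings in six factors $1-aq/(b_ib_j)$ over four factors $1-aq/b_j$. For our choice, the six products $b_ib_j$ with $i<j$ are $1,1,b_1,b_2,b_3,b_4$. The roots of unity therefore cancel, which is why the modulus $5$ is invisible on the left side of Theorem \ref{main}.
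\end{remark}

\section{A double Lambert series}

The next identity is proved twice in \cite{AAB}, once through Bell's identity and once with a differential operator. Chen and Xu \cite{CX} derive it by differentiating a transformation formula, which they prove by partial fractions. That partial fraction identity is classical (compare \cite[\S20.11]{HW}), and it can be applied directly.

\begin{theorem}[{\cite[Theorem 3.4]{AAB}}]
For $|q|<1$,
$$\sum_{\ell>k\geq1}\frac{2k\,q^{k+\ell}}{(1-q^k)(1-q^\ell)}
=\sum_{k\geq1}\left(\frac{k(k-1)q^k}{1-q^k}-\frac{2kq^{2k}}{(1-q^k)^2}\right).$$
\end{theorem}

\begin{proof}
Let $t_k:=q^k/(1-q^k)$, so that $t_kt_j=t_{k+j}(1+t_k+t_j)$. Multiply by $k$ and sum over $k,j\geq1$; all the series converge absolutely. On the left, separate the diagonal and pair $(k,j)$ with $(j,k)$. On the right, collect the terms with $k+j=\ell$, using
$$\sum_{k=1}^{\ell-1}k(1+t_k+t_{\ell-k})=\binom\ell2+\ell\sum_{k=1}^{\ell-1}t_k.$$
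This gives
$$\sum_{k\geq1}k\,t_k^2+\sum_{\ell>k\geq1}(k+\ell)\,t_kt_\ell
=\sum_{\ell\geq1}\binom\ell2t_\ell+\sum_{\ell>k\geq1}\ell\,t_kt_\ell.$$
Cancelling the last sum from both sides and doubling yields the theorem.
\end{proof}

\end{document}
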